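\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\sca}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\kT}{k_{B}T}

\begin{document}

\title{An irreducible friction in energy conserving adaptive resolution molecular dynamics schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive resolution molecular dynamics schemes which conserve the energy generate a spurious drift force in the transition region. This force can be cancelled on average, and it weakens as the region is widened. We prove that neither remedy makes its accumulated effect small. For any coupling of two short ranged fluids which conserves energy and molecules across a fixed planar region, the long time friction is bounded below by a constant that depends only on the two bulk models. The constant is positive unless their densities and their entropies both coincide. For unequal entropies, and under the usual hypothesis on the conserved quantities of a fluid, every scheme attains the bound and the transition region acts as an impenetrable wall.
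\end{abstract}
\maketitle

\subsection{Introduction}
Many problems in condensed matter require chemical detail in only one part of the system, while the rest serves as a source of molecules, momentum and heat. Adaptive resolution molecular dynamics exploits this by letting a molecule change between an atomistic and a coarse grained model as it crosses a transition region. The AdResS method \cite{adress} interpolates the forces; it respects Newton's third law but does not conserve the energy. Interpolating the potentials \cite{ensing} produces instead an additional drift force. Delle Site \cite{dellesite} argued that, trivial cases aside, neither the switching functions nor an additional potential can be chosen so as to remove this force.

That argument concerns one interpolation formula and exact cancellation. It leaves open whether the drift force can be made harmless, and later work suggests that it can. The Hamiltonian scheme H-AdResS \cite{potestio,espanol,delgado} can cancel it on average and runs without a thermostat. Zhu {\it et al.} \cite{zhu} found that it is of first order in the inverse width of the transition region. The conflict between energy and momentum conservation is well documented for the two interpolation formulas \cite{kreis,wang}, but we know of no lower bound on the error that holds for all schemes.

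Here we derive such a bound, treating the transition region as a black box. We obtain three results. First, the friction caused by the drift force is bounded below, independently of the width and of the design of the region, by a constant which is positive whenever the two models differ in density or in entropy [Eq.~(\ref{main})]. No ergodic hypothesis is needed for this. Second, for unequal entropies and under the hypothesis on which Euler hydrodynamics rests, the friction is exactly that of a wall and the net exchange of molecules is suppressed [Eq.~(\ref{wall})]. Third, the entropies do differ for exact structure based coarse graining of rigid molecules [Eq.~(\ref{latent})]. The idea that a change of resolution carries a latent heat is due to Praprotnik {\it et al.} \cite{praprotnik}; our results give its dynamical cost.

We first recall H-AdResS and define the quantities to be bounded. We then specify the generic scheme, control its equilibrium fluctuations and derive the bounds. The latent heat and the conclusions come last.

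\subsection{Potential based scheme: A short overview of the H-AdResS method}
Consider a periodic box with a fixed cross section $S$. Along $x$ one meets a coarse grained region ${\bf A}$, a transition layer $\Delta_1$, an atomistic region ${\bf B}$ and a second layer $\Delta_2$. The regions have length $L$ and the layers have width $d$. Let $X_\alpha$ be the $x$ coordinate of the center of mass of molecule $\alpha$, and $U^{i}_\alpha$ one half of its interaction energy in model $i=A,B$. H-AdResS uses the potential
\begin{equation}
U=\sum_\alpha\big\{w(X_\alpha)U^{B}_\alpha+[1-w(X_\alpha)]U^{A}_\alpha+\Phi(X_\alpha)\big\},
\label{hadress}
\end{equation}
where $w$ is the switching function and $\Phi$ is tuned to equalize either the pressures or the densities. The $x$ component $P$ of the total momentum changes at the rate
\begin{equation}
F_{drift}=-\sum_\alpha\big\{w'(X_\alpha)(U^{B}_\alpha-U^{A}_\alpha)+\Phi'(X_\alpha)\big\}.
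\label{drift}
\end{equation}
This sum has $O(d)$ terms of size $1/d$, so that one expects $\langle F_{drift}^2\rangle=O(1/d)$.

To measure the accumulated effect, define for an observable $G$ in equilibrium, with $\beta=1/\kT$,
\begin{equation}
D_\lambda(G)=\frac{\beta\lambda^2}{4S}\int_0^\infty e^{-\lambda t}\big\langle[G(t)-G(0)]^2\big\rangle\,dt .
\label{D}
\end{equation}
Here $1/\lambda$ is the time of observation. If the mean square displacement grows as $4S\kT Dt$, then $D_\lambda\to D$ as $\lambda\to0$. We study
\begin{equation}
\zeta=D_\lambda(P),\qquad Y=D_\lambda(N_B),
\end{equation}
where $N_B$ is the number of molecules in ${\bf B}$. For H-AdResS,
\begin{equation}
\zeta=\frac{\beta}{2S}\int_0^\infty e^{-\lambda t}\langle F_{drift}(0)F_{drift}(t)\rangle\,dt
\label{gk}
\end{equation}
is the Green--Kubo friction per unit area of the layers. It vanishes in a fully atomistic simulation. The coefficient $Y$ measures the fluctuations of the net exchange of molecules, which have recently been proposed as a test of adaptive simulations \cite{hille}.

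A heuristic picture motivates what follows. A slow steady flow through a layer must carry the same flux of molecules and of enthalpy on both sides. If the enthalpies per molecule differ and heat conduction is neglected, the flow must vanish, as at a contact discontinuity \cite{landau}. The derivation below makes no use of this picture.

\subsection{A generic scheme based on the conservation laws}
We first specify the two pure models. A molecule has mass $M$ and may have internal variables, with a finite partition function. In model $i$ the molecules interact through a translation invariant pair potential $u_i$, which vanishes when the centers are farther apart than $r$. It is smooth, except that it may diverge at an excluded core. We assume local stability: there is a constant $u_0$ such that
\begin{equation}
\sum_\gamma u_i(\alpha,\gamma)\ge-u_0
\label{stab}
\end{equation}
whenever $\alpha$ is added to a configuration of finite energy. This holds for nonnegative potentials, and for potentials that are bounded below and have a core, however small.

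Let $V_\alpha=\dot X_\alpha$, $n_\alpha=1$ and $g_\alpha=MV_\alpha$. Let $e_\alpha$ be the one-body energy of $\alpha$, including any constant such as $\Phi$, plus half of its pair energies. Then $\dot g_\alpha=\sum_\gamma F_{\alpha\gamma}$ and $\dot e_\alpha=\sum_\gamma W_{\alpha\gamma}$. Here $F_{\alpha\gamma}$ is the $x$ component of the pair force, and $W_{\alpha\gamma}$ is half the difference between the powers which the pair interaction delivers to $\alpha$ and to $\gamma$. Both are antisymmetric. With $X_{\alpha\gamma}=X_\alpha-X_\gamma$, the currents of $n$, $e$ and $g$ are $j^n_\alpha=V_\alpha$ and
\begin{align}
j^e_\alpha&=V_\alpha e_\alpha+\tfrac12\textstyle\sum_\gamma X_{\alpha\gamma}W_{\alpha\gamma},\nonumber\\
\sigma_\alpha&=MV_\alpha^2+\tfrac12\textstyle\sum_\gamma X_{\alpha\gamma}F_{\alpha\gamma}.
\end{align}
We write $q=(n,e)$ and $j=(j^n,j^e)$. If the internal motion is decoupled, as in region ${\bf A}$ of H-AdResS, we append the internal energy $e^{int}$ to $q$ and its current $Ve^{int}$ to $j$.

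A {\it local observable} $f$ assigns to each molecule a translation invariant function $f_\alpha$ of the molecules within a fixed distance of it. We require the sum of $|f_\alpha|$ over a slab of thickness $r$ to have finite equilibrium moments, uniformly in the boundary conditions outside the zone on which it depends. As a regularity condition on the models, we assume that the components of $q$, $\sum_\gamma|F_{\alpha\gamma}|$ and $\sum_\gamma|W_{\alpha\gamma}|$ are local observables.

By a {\it scheme} we mean any dynamics with the following properties.

(S1) In ${\bf A}$ and ${\bf B}$ the molecules obey the equations of motion of the respective model. Given the rest of the system, their distribution is the grand canonical one of that model, at temperature $T$ and chemical potential $\mu$. The layers are drawn wide enough for this to hold also to a depth $r$ inside them.

(S2) The evolution is a stationary process, continuous in probability.

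(S3) Each layer $\Delta_k$ carries a number of molecules $N_k$, an energy $E_k$ and a momentum $P_k$, so that $P=P_1+P_2+\sum_\alpha g_\alpha$. From now on such sums run over ${\bf A}$ and ${\bf B}$. The variances of $N_k$, $E_k$ and $P_k$ are at most $v$, in fixed units, with $v$ independent of $L$.

(S4) A layer exchanges energy and molecules only with the adjacent fluid. Precisely, let $\Theta(x)$ be smooth and equal to a constant $\Theta_k$ within a distance $r$ of $\Delta_k$. Then, in time integrated form,
\begin{multline}
\frac{d}{dt}\Big[\sum_k\Theta_kE_k+\sum_\alpha\Theta(X_\alpha)e_\alpha\Big]
=\sum_\alpha\Theta'(X_\alpha)V_\alpha e_\alpha\\
+\frac12\sum_{\alpha,\gamma}[\Theta(X_\alpha)-\Theta(X_\gamma)]W_{\alpha\gamma},
\label{balance}
\end{multline}
and the same holds with $N_k$, $n_\alpha$, $0$ in place of $E_k$, $e_\alpha$, $W_{\alpha\gamma}$.

Nothing else is assumed about the layers. They may contain many-body or velocity dependent forces, variable masses, auxiliary variables and random moves, and they may create or remove degrees of freedom.

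H-AdResS and the general potentials of Ref.~\cite{dellesite} fit this definition when the initial conditions are drawn from the grand canonical ensemble. Indeed, Eq.~(\ref{balance}) follows by writing the Hamiltonian as a sum of terms, since the Poisson brackets between terms of equal weight cancel. If the hybrid interactions obey the stability and moment bounds assumed for the pure ones, the proof of Eq.~(\ref{decay}) below also applies inside the layers and gives $v=O(d)$.

We fix the two models, $T$, $\mu$ and $S$. All limits refer to an arbitrary sequence of schemes, boxes and observation times with
\begin{equation}
\lambda\to0,\qquad\lambda v\to0,\qquad\lambda L\to\infty .
\label{limit}
\end{equation}
For a fixed scheme this covers the usual Green--Kubo limit, in which $L\to\infty$ is taken first. When $v=O(d)$, it covers times long compared with the passage of sound through a layer and short compared with its passage through a region.

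\subsection{Equilibrium fluctuations next to the layers}
Cut the regions into slabs of thickness $r$. By Eq.~(\ref{stab}), the grand partition function of a slab is at most a constant $1/\delta$, whatever the configuration outside. The slab is therefore empty with conditional probability at least $\delta$, and an empty slab decouples its two sides.

We use a disagreement coupling (cf.\ Ref.~\cite{berg}). Take two Gibbs distributions on a segment which differ in their left boundary condition, and sample them independently, slab by slab, from the left. At each step both slabs are empty with probability at least $\delta^2$, and from then on the samples can be taken identical. The same can be done on the right. Thus a change of the boundary conditions $m$ slabs away from a window changes the distribution in the window by at most $2(1-\delta^2)^m$ in total variation.

It follows that, at any $T$ and $\mu$, each model has a unique, translation invariant bulk state in the infinite channel of cross section $S$. We denote its density by $\rho_i$, its pressure by $p_i$ and its entropy per molecule by $s_i$. By the virial theorem $p_i$ is the mean density of $\sigma$. The mean density of $e+\sigma$ is therefore the enthalpy density
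\begin{equation}
h_i=\rho_i(\mu+Ts_i).
\label{enthalpy}
\end{equation}

Divide ${\bf A}$ and ${\bf B}$ into halves, which we call the four {\it sides}, and number the slabs of each side starting from its layer. Let $G_m$ and $\tilde G_{m'}$ depend on fixed neighborhoods of the slabs $m$ and $m'$ and have uniformly bounded conditional second moments. Suppose that $m\le m'$ and $mr\le L/8$. Then, for some $\kappa<1$,
\begin{equation}
|\Cov(G_m,\tilde G_{m'})|\le \mathrm{const}\;\kappa^{l},
\label{decay}
\end{equation}
where $l=m'-m$ on the same side and $l=m'$ on different sides. To see this, condition on everything farther than $l/2$ slabs from slab $m'$; for large $l$ this fixes $G_m$. By the Cauchy--Schwarz inequality, two conditional means of $\tilde G_{m'}$ differ by at most a constant times the square root of the total variation distance. The constants do not depend on the scheme.

The same decay holds in the bulk state, where it allows us to define
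\begin{equation}
\sca{f}{\tilde f}=\lim_{\ell\to\infty}\frac{1}{S\ell}\Cov\Big(\sum_{0<X_\alpha<\ell}f_\alpha,\sum_{0<X_\alpha<\ell}\tilde f_\alpha\Big).
\end{equation}
Let $y_\alpha$ be $\lambda$ times the distance of $\alpha$ from the nearest layer. On a given side put $f[\theta]=\sum_\alpha\theta(y_\alpha)f_\alpha$. Observables of range larger than $r$ will be used only with profiles $\theta$ that vanish near $y=0$. If $\theta$ and $\chi$ are bounded and Lipschitz, and $\theta$ has compact support, then
\begin{equation}
\lambda\Cov(f[\theta],\tilde f[\chi])\to S\sca{f}{\tilde f}\int_0^\infty\theta\chi\,dy
\label{cov}
\end{equation}
on the same side, while the limit is zero on different sides. Indeed, at fixed $m'-m$ the covariance of two slab sums approaches its bulk value as $m$ grows, and the weights vary by $O(\lambda)$ within a slab. The sum over $m$ is thus a Riemann sum, and Eq.~(\ref{decay}) gives dominated convergence in $m'-m$. On different sides the whole double sum is bounded.

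We write $\|G\|$ for the standard deviation of $G$. We call {\it negligible} a sum, over the first $O(1/\lambda)$ slabs, of terms $\lambda^2G_m$ with $G_m$ as above. By Eq.~(\ref{decay}) its norm is $O(\lambda^{3/2})$ and its covariance with any $f[\chi]$ is $O(\lambda)$.

Call a profile {\it admissible} if it is smooth, has compact support and is constant near $y=0$. Let $\epsilon=1$ on the sides where $y$ grows with $x$, and $\epsilon=-1$ on the others. Taylor expansion shows that a side with an admissible profile $\theta$ contributes $\epsilon\lambda j^e[\theta']$ to Eq.~(\ref{balance}), up to a negligible term. The same holds for $n$. It also holds for $g$ and $e^{int}$ if their weights vanish near the layers.

Next let $f$ be a local observable whose time derivative $\dot f$ is again local. If $\theta$ is admissible and vanishes near $y=0$,
\begin{equation}
\frac{d}{dt}f[\theta]=\dot f[\theta]+\epsilon\lambda\,(Vf)[\theta'].
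\label{fdot}
\end{equation}
As in the theory of hydrodynamic projections \cite{mazur,spohn,doyon}, consider the Hilbert space defined by $\sca{\cdot}{\cdot}$. Let $\Pi$ be the projection onto the orthogonal complement of all the $\dot f$; its range consists of the conserved quantities. We need the identities
\begin{gather}
\Pi q=q,\qquad\Pi g=g,\qquad\sca{g}{g}=M\rho\,\kT,\nonumber\\
\sca{g}{j}=\sca{q}{\sigma}=\kT\,b,
\label{ident}
\end{gather}
where the first two components of the vector $b$ are $(\rho,h)$.

To prove them, note that stationarity gives $\Cov(G,\dot Q)=-\Cov(\dot G,Q)$, and use profiles that vanish near $y=0$. For $G=q[\theta]$ or $g[\theta]$ and $Q=f[\theta]$ the right hand side is $O(1)$. Hence $\sca{q}{\dot f}=0$ and $\sca{g}{\dot f}=0$ by Eq.~(\ref{cov}). The choice $G=q[\theta]$, $Q=g[\chi]$ gives $\sca{q}{\sigma}=\sca{j}{g}$. Finally, by Gaussian integration by parts, $\beta\sca{g}{f}$ is the mean density of the derivative of $f$ under a common shift of all the $V_\alpha$. This derivative equals $M$ for $g$, $1$ for $j^n$ and $e+\sigma$ for $j^e$.

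We can now construct the test observables. For a vector $\phi$ of admissible profiles let $q[\phi]$ denote the sum over components. Given a vector $f$ of local observables as above, put
\begin{equation}
\hat q[\phi]=q[\phi]-\epsilon\lambda f[\phi'].
\label{test}
\end{equation}
The second term has norm $O(\lambda^{1/2})$. By Eq.~(\ref{fdot}) it changes the contribution of the side to the time derivative into $\epsilon\lambda(j-\dot f)[\phi']$, up to a negligible term. Eq.~(\ref{cov}) gives
\begin{multline}
\lambda\|\hat q[\phi]\|^2+\lambda^{-1}\|\lambda(j-\dot f)[\phi']\|^2\\
\to S\int_0^\infty(\phi\cdot C\phi+\phi'\cdot J^f\phi')\,dy,
\label{cost}
\end{multline}
with the matrices $C=\sca{q}{q}$ and $J^f=\sca{j-\dot f}{j-\dot f}$. By the definition of $\Pi$, the choice of $f$ can bring $J^f$ arbitrarily close to $J=\sca{\Pi j}{\Pi j}$. We always take the limit (\ref{limit}) first, and optimize $f$ and $\phi$ afterwards. For $a=(a_1,a_2)$, completed by a zero if $q$ has three components, the optimal value of the integral is
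\begin{equation}
\Gamma_i(a)=\inf_{\phi(0)=a}\int_0^\infty(\phi\cdot C_i\phi+\phi'\cdot J_i\phi')\,dy .
\label{gamma}
\end{equation}
This is a finite, static property of the bulk model $i$. Admissible profiles are dense in the Sobolev space $H^1$ at fixed $\phi(0)$, so decaying exponentials may be used in Eq.~(\ref{gamma}).

\subsection{Bounds on the friction and on the exchange of molecules}
For any square integrable $G$, $Q$ and $\dot Q$ one has
\begin{align}
\frac{2S}{\beta}D_\lambda(G)&\ge\frac{\Cov(G,\dot Q)^2}{\lambda\|Q\|^2+\lambda^{-1}\|\dot Q\|^2},\label{low}\\
\frac{2S}{\beta}D_\lambda(G)&\le\lambda\|G-Q\|^2+\lambda^{-1}\|\dot Q\|^2 .\label{up}
\end{align}
Resolvent bounds of this kind are standard \cite{klo}, and the proof is short. By (S2) the time shifts of centered random variables form a unitary group, with a skew-adjoint generator ${\cal L}$. Let $R=(\lambda-{\cal L})^{-1}$. By the spectral theorem the left hand sides equal $\lambda\|{\cal L}RG\|^2$. Now $\Cov(G,\dot Q)=-\Cov({\cal L}RG,(\lambda+{\cal L})Q)$ and $\|(\lambda+{\cal L})Q\|^2=\lambda^2\|Q\|^2+\|\dot Q\|^2$, so Eq.~(\ref{low}) is the Cauchy--Schwarz inequality. For Eq.~(\ref{up}), write ${\cal L}RG={\cal L}R(G-Q)+\lambda R\,(\dot Q/\lambda)$ and use $({\cal L}R)({\cal L}R)^*+(\lambda R)(\lambda R)^*=1$.

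Let us apply Eq.~(\ref{low}) to $G=P$. Choose admissible profiles with $\phi_A=\phi_B=a$ near $y=0$, and set
\begin{equation}
Q=a\cdot(N_1-N_2,E_1-E_2)+\sum_{\rm sides}\pm\,\hat q[\phi_i].
\label{Q}
\end{equation}
The upper sign applies next to $\Delta_1$ and the lower one next to $\Delta_2$. The weights are constant across each layer, so (S4) determines $\dot Q$ without any knowledge of the dynamics there. The product $\pm\epsilon$ is $1$ on both sides of ${\bf B}$ and $-1$ on both sides of ${\bf A}$. Up to negligible terms,
\begin{equation}
\dot Q=\lambda\!\!\sum_{{\rm sides\ of}\ {\bf B}}\!\!(j-\dot f)[\phi_B']-\lambda\!\!\sum_{{\rm sides\ of}\ {\bf A}}\!\!(j-\dot f)[\phi_A'].
\end{equation}
We have $P=P_1+P_2+\sum_{\rm sides}g[1]$, and $\Cov(P_k,\dot Q)=O(\sqrt{\lambda v})$ tends to zero. Since $\int\phi_i'\,dy=-a$, Eqs.~(\ref{cov}) and (\ref{ident}) give
\begin{equation}
\Cov(P,\dot Q)\to2S\,\kT\,(a\cdot b_A-a\cdot b_B).
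\end{equation}
The layer term of Eq.~(\ref{Q}) has variance $O(v)$ and drops out of $\lambda\|Q\|^2$. By Eq.~(\ref{cost}), the limit of the denominator in Eq.~(\ref{low}) can be brought arbitrarily close to $2S[\Gamma_A(a)+\Gamma_B(a)]$. Hence $\liminf\zeta$ is at least
\begin{equation}
\zeta_*=\kT\sup_a\frac{[a_1(\rho_A-\rho_B)+a_2(h_A-h_B)]^2}{\Gamma_A(a)+\Gamma_B(a)},
\label{zstar}
\end{equation}
where $0/0$ is read as zero.

For an upper bound, take admissible scalar profiles with $\theta_i(0)=1$ and define $\hat g[\theta_i]$ as in Eq.~(\ref{test}). Let $Q=\sum_{\rm sides}(g[1]-\hat g[\theta_i])$. Its weights vanish near the layers, so the momentum balance of the pure models applies. Moreover $P-Q=P_1+P_2+\sum_{\rm sides}\hat g[\theta_i]$. After optimizing $f$, Eq.~(\ref{up}) bounds $\limsup\zeta$ by
\begin{equation}
\sum_{i=A,B}\int_0^\infty\big(M\rho_i\theta_i^2+\beta\sca{\Pi\sigma}{\Pi\sigma}_i\,\theta_i'^2\big)\,dy .
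\end{equation}
An exponential profile reduces the $i$th integral to
\begin{equation}
Z_i=\big(\beta M\rho_i\sca{\Pi\sigma}{\Pi\sigma}_i\big)^{1/2}.
\end{equation}

We have thus proved the first result. {\bf For all schemes obeying (S1)--(S4), in the limit (\ref{limit}),}
\begin{equation}
\zeta_*\le\liminf\zeta\le\limsup\zeta\le Z_A+Z_B .
\label{main}
\end{equation}
{\bf Both bounds depend only on the bulk models, and $\zeta_*>0$ unless $\rho_A=\rho_B$ and $s_A=s_B$.} The last assertion follows from Eqs.~(\ref{enthalpy}) and (\ref{zstar}).

The lower bound can be expressed through ordinary equilibrium averages. Take $a=(-\mu,1)$ and $\phi=a\,e^{-y/y_0}$, optimize $y_0$, and use $J\le\sca{j}{j}$. With $\tilde e=e-\mu n$ and $\tilde\jmath=j^e-\mu j^n$, this gives
\begin{equation}
\zeta_*\ge\frac{k_BT^3(\rho_As_A-\rho_Bs_B)^2}{\sum_{i}\big(\sca{\tilde e}{\tilde e}_i\sca{\tilde\jmath}{\tilde\jmath}_i\big)^{1/2}} .
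\label{explicit}
\end{equation}
There is no conflict with the smallness of Eq.~(\ref{drift}). If $\langle F_{drift}^2\rangle=O(1/d)$, then Eq.~(\ref{gk}) gives $\zeta=O(1/(\lambda d))$. A wide layer therefore postpones the friction to times of order $d$, and Eq.~(\ref{main}) shows that it can do no more.

We now show that the two bounds in Eq.~(\ref{main}) meet for ordinary fluids. Call a model {\it normal} if
\begin{equation}
\Pi j=\frac{b}{M\rho}\,g,\qquad\Pi\sigma=\nu\cdot q
\label{normal}
\end{equation}
for some vector $\nu$. This says that the currents overlap with no conserved quantities beyond $q$ and $g$. It is the standard hypothesis behind the linearized Euler equations \cite{spohn}, and we do not prove it. Eq.~(\ref{ident}) then gives $C\nu=\kT\,b$ and $J=\kT\,bb^{T}/(M\rho)$. Consequently $Z=M\rho c$, where $M\rho c^2=\nu\cdot b$. Here $c$ is the adiabatic speed of sound, so $Z$ is the acoustic impedance. It is positive because $\sca{n}{\sigma}>0$.

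Split $a=a_\parallel+a_\perp$ with $a_\parallel=(a\cdot b)\,\nu/(\nu\cdot b)$, so that $Ja_\perp=0$. Insert $\phi=a_\parallel e^{-y/c}+a_\perp e^{-y/y_0}$ in Eq.~(\ref{gamma}) and let $y_0\to0$. Each of the two terms of the integral tends to $\kT(a\cdot b)^2/(2Z)$, and therefore
\begin{equation}
\Gamma_i(a)\le\kT\,(a\cdot b_i)^2/Z_i .
\label{gnormal}
\end{equation}
If $s_A\ne s_B$, the vectors $(\rho_A,h_A)$ and $(\rho_B,h_B)$ are linearly independent, so $a\cdot b_A$ and $a\cdot b_B$ can be prescribed freely. The choice $a\cdot b_A=Z_A$, $a\cdot b_B=-Z_B$ gives $\zeta_*\ge Z_A+Z_B$.

The exchange of molecules is treated in the same way. Take $\phi_A=a$ and $\phi_B=(1,0)-a$ near $y=0$, and set
\begin{multline}
Q=N_B+a\cdot(N_1+N_2,E_1+E_2)\\
+\sum_{{\rm sides\ of}\ {\bf A}}\hat q[\phi_A]-\sum_{{\rm sides\ of}\ {\bf B}}\hat q[\phi_B].
\end{multline}
The total weight again equals $a$ across each layer. Eqs.~(\ref{cost}) and (\ref{up}), with $G=N_B$, give
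\begin{equation}
\limsup Y\le\beta\big[\Gamma_A(a)+\Gamma_B\big((1,0)-a\big)\big].
\label{ybound}
\end{equation}
By Eq.~(\ref{gnormal}) this vanishes for $a\cdot b_A=0$ and $a\cdot b_B=\rho_B$.

This proves the second result. {\bf If both models are normal and $s_A\ne s_B$, then for every scheme}
\begin{equation}
\zeta\to\zeta_*=M(\rho_Ac_A+\rho_Bc_B),\qquad Y\to0 .
\label{wall}
\end{equation}
Two impenetrable walls separating the fluids also obey (S1)--(S4), and so they have the same limits. Note that these limits do not depend on the size of $s_A-s_B$, although the time needed to reach them may.

For comparison, consider a normal fluid which is atomistic in the whole box. Eq.~(\ref{ybound}) with $a=(\frac12,0)$ gives $\limsup Y\le\rho^2/(2Z)$. Momentum is now conserved in the layers too, so we may use $Q=P_1-P_2+\sum_{\rm sides}\pm\hat g[\theta]$, with $\theta(0)=1$, in Eq.~(\ref{low}). Then $\Cov(N_B,\dot Q)\to-2S\rho\,\kT$, and the optimal denominator is $4SZ\kT$. Together these give
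\begin{equation}
\zeta=0,\qquad Y\to\frac{\rho}{2Mc}>0 .
\end{equation}
Both limits in Eq.~(\ref{wall}) are therefore artifacts of the coupling.

\subsection{The latent heat of a structure based coarse grained model}
One may hope to escape these bounds with a sufficiently good coarse grained model. Consider rigid molecules which rotate freely in ${\bf A}$, as in H-AdResS, so that the one-body energies of the two models differ by a constant. Let $u_A$ depend only on the centers of mass. Suppose that the two bulk states have the same density $\rho$, and the same pair correlation of the centers at distances below $r$. Suppose also that the coarse grained energy is a local observable in both models. Its mean density is then the same in the two states.

Let ${\cal P}_i$ be the grand canonical distribution of model $i$ on an isolated segment of length $\ell$, with Hamiltonian $H_i$ and partition function $\Xi_i$. The relative entropy, which Shell \cite{shell} introduced as a measure of the coarse graining error, is
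\begin{equation}
K_\ell=\Big\langle\ln\frac{d{\cal P}_B}{d{\cal P}_A}\Big\rangle_{B}=\beta\langle H_A-H_B\rangle_{B}+\ln\frac{\Xi_A}{\Xi_B}.
\end{equation}
Divide by $\beta S\ell$ and let $\ell\to\infty$. Boundary effects decay exponentially, so by the matching condition the first term tends to the difference of the two energy densities. The second tends to $p_A-p_B$. The limit is thus $h_A-h_B=\rho T(s_A-s_B)$.

To see that it is positive, we use an argument in the spirit of Refs.~\cite{griffiths,henderson}. Cut the segment into cells of length $4r$. Call a cell good if its outer quarters are empty and its central half contains exactly two molecules. A cell is empty with probability at least $\delta^4$, and the probability that it is good is a fixed positive multiple of the probability that it is empty. The mean number of good cells is therefore at least proportional to $\ell$.

Now condition on the set of good cells and on all molecules outside them. Under ${\cal P}_i$ the pairs in the good cells are independent, with a distribution proportional to $e^{-\beta u_i}$ times a weight common to both models. By the chain rule for the relative entropy, $K_\ell$ is at least the mean number of good cells times the relative entropy of these two pair distributions. The latter vanishes only if $u_A-u_B$ is constant on the pairs of a central half. These include noninteracting pairs and a translate of every interacting pair, so this forces $u_A=u_B$. We obtain the third result: {\bf under the above matching conditions, unless $u_A=u_B$,}
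\begin{equation}
s_A-s_B=k_B\lim_{\ell\to\infty}\frac{K_\ell}{\rho S\ell}>0 .
\label{latent}
\end{equation}
The information discarded by coarse graining thus enters the numerator of Eq.~(\ref{explicit}) directly.

An additional potential $\Phi$ does not help, since at given densities it does not change the entropies. To make $\zeta_*$ vanish one must compensate the entropy as well as the free energy. For example, each molecule could carry an auxiliary oscillator whose frequency in ${\bf A}$ is $\exp[(s_A-s_B)/k_B]$ times that in ${\bf B}$, with $\Phi$ readjusted to keep the densities equal. Eq.~(\ref{main}) shows that equal entropies are necessary for a vanishing friction. We have not shown that such a compensation is sufficient.

\subsection{Conclusions}
The obstruction found in Ref.~\cite{dellesite} is not tied to switching functions or to exact cancellation. If the two models differ in density or in entropy, every energy conserving coupling has a long time friction of at least $\zeta_*>0$, however wide its transition region. For normal fluids of unequal entropy this bound is exact, and the region has the friction of a wall and a vanishing exchange coefficient.

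These results hold for one-component fluids with locally stable interactions of finite range, and for fixed planar layers between long regions. They give no rate of convergence, and they do not affect the static averages sampled by H-AdResS. They do not apply to schemes whose high resolution zone moves with a molecule, which can conserve both energy and momentum \cite{heyden}, nor to thermostatted schemes, which give up (S4). For a fixed transition region which is to transmit slow flow without friction, one must either match the entropies of the two models together with their densities, or remove the latent heat from the layer.

\end{document}
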